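# Data-driven identification of nonlinear normal modes at the optimal rate with resonant invertible flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinear normal modes (NNMs) extend modal analysis to nonlinear vibration, and in practice they must be identified from measured responses. Rostamijavanani, Li and Yang do this with a Normalizing Flow, but they give no guarantee that the learned coordinates are the modes, and they exclude internal resonance. In this study we construct an invertible modal transformation from noisy free-decay data by linear algebra alone, and we determine the best accuracy that any method can reach. Suppose the forces have $s$ bounded derivatives and the measurement error is $\varepsilon$. Then each NNM and each modal coordinate is identified with error $O(\varepsilon^{1-q/s})$, where $q$ is an explicit ratio of modal decay rates. The bound holds on any compact part of the basin of attraction and allows exact internal resonance. A matching lower bound holds near every admissible system, even with unlimited data. We also show that the required smoothness is necessary, and we obtain the optimal rate under Gaussian noise when $q$ is large enough. The results are theoretical, and no simulations are reported.

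## 1 Introduction

Linear modal analysis splits a vibration into independent modes. For a nonlinear structure, the corresponding objects are the invariant manifolds of Shaw and Pierre [2]. Such manifolds are not unique, but under a non-resonance condition there is a unique smoothest one, the spectral submanifold [3,4]. The associated change of coordinates goes back to Sternberg [5]. Its global existence and uniqueness are treated in [6], and the loss of regularity caused by resonance in [7]. This theory takes the equations of motion as given.

Data-driven methods remove that requirement. One line of work seeks statistically independent coordinates [8], most recently with Normalizing Flows [9,1]. The method of [1] learns the modal transformation and the modal dynamics together. Its authors support it numerically, and they list unstable training, a limited energy range and internal resonance as open difficulties. Other methods fit spectral submanifolds [10], now including those of higher modes [11], invariant foliations [12,13], or linearizing maps [14,15]. Szalai [13] points out that the uniqueness criteria are local to the equilibrium and therefore hard to use with data.

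Error estimates exist for related problems. They cover kernel solutions of the Koopman eigenfunction equation [16], polynomial approximations of eigenfunctions of analytic systems [17,18], and estimation of the vector field itself [19]. To our knowledge, no earlier work gives matching upper and lower bounds for identifying NNMs or modal coordinates from noisy responses.

In this study we prove such bounds. Table 1 summarizes them. Here $\alpha_i$ is the linear decay rate of mode $i$, and $\alpha_J$ is the smallest decay rate in a set $J$ of modes.

**Table 1.** Errors at noise level $\varepsilon$. The first two rates cannot be improved by any method.

| Quantity | Error | Ratio $q$ |
|---|---|---|
| NNM of the modes in $J$ | $\varepsilon^{1-q/s}$ | $\max_{i\notin J}\alpha_i/\alpha_J$ |
| Modal coordinate $i$ | $\varepsilon^{1-q/s}$ | $\alpha_i/\alpha_{\min}$ |
| Prediction over all future times | $O(\varepsilon)$ | none |

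Several ingredients are classical: the normal form and its limit formula [5,6], fitting a sampled map before extracting its modes [20], and lower bounds from two indistinguishable models [21]. The new parts are a sharp stability estimate for the normal form (Lemma 4) and the force perturbation showing that it is optimal (Theorem 2).

## 2 Methodology: resonant flows concept

Let $\mu_1,\dots,\mu_d$ be the eigenvalues of a real, stable, diagonalizable matrix. Put

$$\alpha_i=-\operatorname{Re}\mu_i,\qquad \lambda_i=e^{\mu_i},\qquad \Lambda=\operatorname{diag}(\lambda_i),\qquad \sigma=\alpha_{\max}/\alpha_{\min}.$$

We identify $\mathbb R^d$ with the vectors $z\in\mathbb C^d$ whose conjugate coordinates have conjugate values. All maps preserve this real space, and $|\cdot|$ is the Euclidean norm. The *block* $z^{(\alpha)}$ collects the coordinates with decay rate $\alpha$, and $z^{(<\alpha)}$ collects the slower ones. Constants $c,C>0$ may change from line to line.

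A monomial $z^m$ in component $i$ is *resonant* if $\lambda^m=\lambda_i$. A polynomial map commutes with $\Lambda$ exactly when all its monomials are resonant. A set $J$ of indices is *closed* if it is symmetric under conjugation and no monomial in the variables of $J$ is resonant in a component outside $J$. Resonances inside $J$ are allowed. We write

$$E_J=\{z: z_i=0\text{ for }i\notin J\}.$$

### 2.1 Models with resonant flows

Let $\mathcal G$ be the set of polynomial maps that commute with $\Lambda$ and have an invertible linear part. These maps are triangular [5,22], so each is a block-autoregressive flow with an explicit inverse.

**Lemma 1.**

(a) $\mathcal G$ is a group of maps of degree at most $\sigma$. Each $S\in\mathcal G$ preserves $E_J$ for closed $J$, and has the form

$$S^{(\alpha)}(z)=L_\alpha z^{(\alpha)}+\Phi_\alpha(z^{(<\alpha)}).\tag{1}$$

(b) Let $U\in\mathcal G$ have bounded coefficients and linear part $L=I+O(r)$. For small $r$ and $|k|\le C\log(1/r)$, we have $\|L^k\|\le2$, and the coefficients of $U^k$ are at most $C(1+|k|)^C$. If $L=I$, this holds for all $k$.

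*Proof.* Resonance implies $\alpha_i=\sum_l m_l\alpha_l$. Hence $|m|\le\sigma$, and a nonlinear resonant monomial contains only slower variables. This gives (1). Back-substitution gives a polynomial inverse, which also commutes with $\Lambda$. Invariance of $E_J$ follows from the definition of a closed set.

For (b), $\|L^k\|\le(1+Cr)^{|k|}\le2$. For $k>0$,

$$(U^kz)^{(\alpha)}=L_\alpha^kz^{(\alpha)}+\sum_{j<k}L_\alpha^{k-1-j}\Phi_\alpha\big((U^jz)^{(<\alpha)}\big).$$

Induction over the blocks gives the coefficient bound. The same argument applies to $U^{-1}$. ∎

## 3 Problem formulation

### 3.1 Multi-degree-of-freedom systems

Consider the free response of an $n$-degree-of-freedom system

$$\mathrm M\ddot x+\mathrm C\dot x+\mathrm Kx+g(x,\dot x)=0,\qquad g(0)=0,\quad Dg(0)=0,\tag{2}$$

with $\mathrm M$ invertible. Write it as $\dot X=f(X)$, where $X=(x,\dot x)$ has dimension $d=2n$. The sampling interval is the unit of time, and $F$ is the time-one map. We assume:

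- **(A1)** $Df(0)$ is diagonalizable, with $\alpha_i>0$ and $|\operatorname{Im}\mu_i|<\pi$.
- **(A2)** $g\in C^s$ for an integer $s>\sigma$.

No non-resonance condition is imposed, and eigenvalues may be repeated. The proofs use coordinates in which $DF(0)=\Lambda$. The method does not need to know them.

Let $\Omega$ be a compact neighborhood of the origin in its basin of attraction, with $F(\Omega)\subset\Omega$. Every compact subset of the basin lies in such a set. Let $\Omega'$ be a compact neighborhood of $\Omega$ in the basin.

Let $\mathcal F$ be the class of systems (2) that satisfy these assumptions, have the same linear part as $f$, and lie within a small fixed $C^s$ distance of $f$. The distance is taken on a compact neighborhood of the orbits of $\Omega'$. The bounds used to prove Theorem 1 are uniform over $\mathcal F$.

### 3.2 Modes and error measures

Lemma 3 below gives an injective $C^1$ map $H$ on the basin, with $DH(0)=I$, and a map $G\in\mathcal G$ such that

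$$H\circ F=G\circ H.$$

This is the *modal transformation*. For a nonempty closed set $J$, the *NNM* is $W_J=H^{-1}(E_J)$. Section 4.3 verifies that it is the spectral submanifold.

For $S\in\mathcal G$, the map $S\circ H$ is an equally valid modal transformation with the same NNMs. Without resonances, $S$ only rescales each coordinate. Let $\mathcal G_0$ consist of those $S$ for which the coefficients of $S$ and $S^{-1}$ are bounded by a fixed, sufficiently large constant. We measure errors by

$$\operatorname{err}_\alpha(\hat H)=\inf_{S\in\mathcal G_0}\ \sup_\Omega\big|\hat H^{(\alpha)}-(S\circ H)^{(\alpha)}\big|,$$

$$\operatorname{err}_J(\hat W)=\max\Big\{\sup_{X\in W_J\cap\Omega}\operatorname{dist}(X,\hat W),\ \sup_{X\in\hat W\cap\Omega}\operatorname{dist}(X,W_J)\Big\}.$$

For proper $J$, set $q_J=\max_{i\notin J}\alpha_i/\alpha_J$. For a decay rate $\alpha$, set $q_\alpha=\alpha/\alpha_{\min}$.

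### 3.3 Response data

**(D)** The data are pairs $(u,u')$ of consecutive samples of free decays. Each sample is within $\varepsilon$ of the true state, and the errors are otherwise arbitrary. Every point of $\Omega'$ lies within $\theta_0\varepsilon^{1/s}$ of some $u$.

The constant $\theta_0$ is fixed in Section 4.2. A set of $O(\varepsilon^{-d/s})$ suitably placed pairs satisfies (D). Sparser data satisfy it with a larger $\varepsilon$.

## 4 Invertible framework to identify NNMs

### 4.1 Objective

We seek an invertible map $\hat H$ and modal dynamics $\hat G$, given only the data, $s$ and $\varepsilon$. The method has one length scale, $r=\varepsilon^{1/s}$. Below this amplitude the data can no longer distinguish $F$ from its Taylor polynomial.

### 4.2 Layers of the flow

**Step 1: fit the sampled map.** Fix $0\le\gamma<s$ and put $h(X)=r(1+|X|/r)^{\gamma/s}$. We call $\hat F$ *admissible* if $\hat F(0)=0$ and, on a fixed neighborhood of $\Omega$,

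$$\|D^k(\hat F-F)(X)\|\le Ch(X)^{s-k},\qquad 0\le k\le s.\tag{3}$$

Data of type (D) need only $\gamma=0$. Positive $\gamma$ is used for random noise.

The stencil $\Sigma=\{m/s: m\in\mathbb N_0^d,\ |m|\le s-1\}$ determines polynomials of degree below $s$ uniquely. By continuity, there is $\theta_0>0$ such that interpolation stays uniformly stable when each node moves by at most $\theta_0$.

Given a mesh size $h$, take each grid point $y\in h\mathbb Z^d$ near $\Omega$. Select data with inputs within $\theta_0h$ of the nodes $y+h\Sigma$, and let $\pi_y$ interpolate them. Define

$$F_h=\sum_y\chi\big((X-y)/h\big)\,\pi_y,$$

where the integer translates of the smooth, compactly supported function $\chi$ sum to one.

**Lemma 2.** If the selected pairs satisfy $|u'-F(u)|\le Ch^s$, then $\|D^k(F_h-F)\|\le Ch^{s-k}$ for $0\le k\le s$. In particular, under (D), $\hat F=F_r-F_r(0)$ is admissible with $\gamma=0$.

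*Proof.* At the nodes, $\pi_y$ differs from the Taylor polynomial of $F$ at $y$ by $O(h^s)$. Stable interpolation and rescaling give $D^k(\pi_y-F)=O(h^{s-k})$ within distance $Ch$ of $y$. Now apply the Leibniz rule to $F_h-F=\sum_y\chi((X-y)/h)(\pi_y-F)$. Under (D), $|u'-F(u)|\le C\varepsilon$ because $F$ is Lipschitz. ∎

**Step 2: detect resonances.** Let $\hat\lambda_i$ be the eigenvalues of $D\hat F(0)$. Declare $(i,m)$ resonant if $1\le|m|<s$ and $|\hat\lambda^m-\hat\lambda_i|\le\sqrt r$.

By (3) and the Bauer–Fike theorem, $\hat\lambda_i=\lambda_i+O(r)$ after relabeling. Hence, for small $r$, the test returns exactly the true resonances. The case $|m|=1$ groups the eigenvalues into clusters.

Choose orthonormal bases of the spectral subspaces of these clusters, compatible with conjugation. Let $B$ be the resulting coordinate map. The spectral projectors are within $O(r)$ of the true ones, so $B$ and $B^{-1}$ are bounded. The matrix $\hat\Lambda=B\,D\hat F(0)B^{-1}$ commutes with $\Lambda$ and equals $\Lambda+O(r)$.

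**Step 3: compute the normal form.** We find a polynomial $\hat P$ of degree below $s$ with linear part $B$, and $\hat G\in\mathcal G$ with linear part $\hat\Lambda$, such that

$$\hat P\circ\hat F-\hat G\circ\hat P=O(|X|^s).\tag{4}$$

Write $\hat P=Q\circ B$. At degree $k$, equation (4) reads

$$Q_k\circ\hat\Lambda-\hat\Lambda Q_k-\hat G_k=R_k,$$

where $R_k$ is known from $\hat F$ and the lower degrees. The operator $Q_k\mapsto Q_k\circ\hat\Lambda-\hat\Lambda Q_k$ preserves the resonant and non-resonant subspaces. On the latter it is a small perturbation of an invertible diagonal operator. We absorb the resonant part of $R_k$ into $\hat G_k$ and solve for a non-resonant $Q_k$. All resulting coefficients are bounded uniformly in $r$.

### 4.3 Architecture and convergence

The flow of depth $k$ is

$$\hat H_k=\hat G^{-k}\circ\hat P\circ\hat F^k.\tag{5}$$

The method returns $\hat G$, the map $\hat H_*=\hat H_{k_*}$ with $k_*=\lceil\log^2(1/r)\rceil$, and the manifolds $\hat W_J=\hat H_*^{-1}(E_J)$. There is no iterative training and no loss weight to tune.

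**Lemma 3.** There are $\kappa<1$ and a compact neighborhood $\Omega_1$ of $\Omega$ such that the following holds for small $r$ and admissible $\hat F$. The maps $\hat H_k$ converge in $C^1(\Omega_1)$, at rate $C\kappa^k$, to a map $\hat H$ with

$$\hat H\circ\hat F=\hat G\circ\hat H,\qquad D(\hat H-\hat P)=O(|X|^{s-1}),\qquad \hat H-\hat P=O(|X|^s).$$

Both $\hat H$ and $\hat H_*$ are bi-Lipschitz on $\Omega_1$. All constants are independent of $r$.

*Proof.* Since $s>\sigma$, we can choose $e^{-\alpha_{\min}}<a<1$ and $b<e^{-\alpha_{\max}}$ with $a^s<b$. On a fixed ball about the origin, $\|D\hat F\|\le a$ and $\|D\hat G^{-1}\|\le1/b$.

For $C^1$ maps $\varphi$ on a smaller ball $B_\rho$ with $\varphi(0)=0$, define

$$\|\varphi\|_*=\sup\frac{\|D\varphi(X)\|}{|X|^{s-1}},\qquad \mathcal T\varphi=\hat G^{-1}\circ\varphi\circ\hat F.$$

By (3) and (4), $\|\mathcal T\hat P-\hat P\|_*\le C_0$. Put $\kappa=(1+a^s/b)/2$, and consider the complete metric space of maps with $\|\varphi-\hat P\|_*\le C_0/(1-\kappa)$. For two such maps, the chain rule gives

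$$\|\mathcal T\varphi-\mathcal T\varphi'\|_*\le(a^s/b+C\rho)\,\|\varphi-\varphi'\|_*.$$

The first term comes from $D\varphi-D\varphi'$. The second comes from the change in the argument of $D\hat G^{-1}$, using $|\varphi-\varphi'|\le\|\varphi-\varphi'\|_*|X|^s$.

For small $\rho$, the operator $\mathcal T$ is therefore a $\kappa$-contraction of this space into itself, and $\hat H_k=\mathcal T^k\hat P$ converges to its fixed point. All these maps have derivative $B+O(\rho)$, so they are uniformly bi-Lipschitz on $B_\rho$.

Choose $k_0$ and a small neighborhood $\Omega_1$ with $F^{k_0}(\Omega_1)\subset B_{\rho/2}$. By (3), $\hat F^{k_0}\to F^{k_0}$ in $C^1$ as $r\to0$. So $\hat F^{k_0}$ is uniformly bi-Lipschitz and maps $\Omega_1$ into $B_\rho$. The identity $\hat H_k=\hat G^{-k_0}\circ\hat H_{k-k_0}\circ\hat F^{k_0}$ extends the conclusions to $\Omega_1$. ∎

Taking $\hat F=F$ and $B=I$ defines $H$ and $G$. The formula $H=G^{-k}\circ H\circ F^k$ extends $H$ to the basin.

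**Remark.** Every $C^s$ invariant manifold tangent to $E_J$ coincides locally with $W_J$. In modal coordinates, such a manifold is a graph over $E_J$ given by a polynomial plus $O(|z|^s)$. Because $J$ is closed, the invariance equation forces the lowest-order term of this polynomial to vanish, so the polynomial is zero. On the graph, the components of $G^kz$ outside $J$ are therefore $O(a^{sk})$.

Suppose some $z_i$ with $i\notin J$ were nonzero, and take a slowest one. By (1) and closedness, $(G^kz)_i=\lambda_i^kz_i$. This contradicts $a^s<|\lambda_i|$. Thus $W_J$ is the spectral submanifold of [3,4].

## 5 Result and Discussion

### 5.1 Accuracy of the identified modes

**Theorem 1.** Assume (A1), (A2) and (D). For all sufficiently small $\varepsilon$, every decay rate $\alpha$ and every nonempty proper closed set $J$,

$$\operatorname{err}_\alpha(\hat H_*)\le C\varepsilon^{1-q_\alpha/s},\qquad \operatorname{err}_J(\hat W_J)\le C\varepsilon^{1-q_J/s},\tag{6}$$

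$$\sup_{k\ge0}\ \sup_{X\in\Omega}\big|\hat H_*^{-1}\hat G^k\hat H_*(X)-F^k(X)\big|\le C\varepsilon.\tag{7}$$

A single $S\in\mathcal G_0$ serves for all blocks in (6).

The proof rests on the following estimate, which loses no logarithmic factor at resonances.

**Lemma 4.** Let $F_1,F_2$ be admissible, with transformations $H_1,H_2$ and normal forms $G_1,G_2$. Let $J$ be nonempty and closed, possibly the full index set. Then there is $S\in\mathcal G$ with the following property. For every $X$ in a fixed neighborhood of $\Omega$ with $z=H_1(X)\in E_J$,

$$|H_2^{(\alpha)}(X)-S^{(\alpha)}(z)|\le\begin{cases}Cr^{s-\alpha/\alpha_J},&\alpha/\alpha_J>\gamma,\\ C\log^C(1/r)\,r^{s-\gamma},&\text{otherwise.}\end{cases}\tag{8}$$

The linear part of $S$ and its inverse are bounded.

*Proof.* We first compare the transformations at amplitude $r$, and then carry the comparison outward along orbits.

*Comparison at amplitude $r$.* By Lemma 3, $T=H_2\circ H_1^{-1}$ equals $p(z)+O(|z|^s)$, where $p$ has degree below $s$ and bounded coefficients. For $|z|\le r$ and $X=H_1^{-1}(z)$,

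$$T(G_1z)-G_2(Tz)=H_2(F_1X)-H_2(F_2X)=O(r^s).$$

So the polynomial $p\circ G_1-G_2\circ p$, which has bounded degree, is $O(r^s)$ on the ball of radius $r$. After rescaling, equivalence of norms shows that its coefficients of degree $k$ are $O(r^{s-k})$.

Split $p=S_0+\sum_kp_k$, where $S_0$ is resonant and each $p_k$ is non-resonant and homogeneous of degree $k$. Let $\Lambda_1,\Lambda_2$ be the linear parts of $G_1,G_2$. The degree-$k$ part of $p\circ G_1-G_2\circ p$ consists of:

- the degree-$k$ part of $S_0\circ G_1-G_2\circ S_0$, which is resonant;
- the term $p_k\circ\Lambda_1-\Lambda_2p_k$, which is non-resonant;
- terms containing at least one factor $p_j$ with $j<k$.

The operator in the second item is uniformly invertible on non-resonant polynomials. Projecting onto them and using induction on $k$, we find that $p_k$ has coefficients $O(r^{s-k})$. Hence

$$T(z)=S_0(z)+O(r^s)\qquad\text{for }|z|\le Cr.\tag{9}$$

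The linear part of $S_0$ is $DT(0)+O(r)$, so $S_0\in\mathcal G$.

*Propagation.* Put

$$K=\lceil\log(1/r)/\alpha_J\rceil,\qquad U_j=\Lambda^{-1}G_j,\qquad X_k=F_1^k(X).$$

For $X$ in a small fixed neighborhood of $\Omega$, the points $X_k$ and $F_2X_k$ stay in $\Omega_1$. Lemma 1(b) applies to $U_1$ and $U_2$.

We have $H_1(X_k)=\Lambda^kU_1^kz$. Since $z\in E_J$, the blocks of $U_1^kz$ slower than $\alpha_J$ vanish. The block $\alpha_J$ is bounded, and the faster blocks grow at most polynomially in $k$. Consequently

$$|X_k|\le Ce^{-\alpha_Jk},\qquad 0\le k\le K.\tag{10}$$

Define

$$y_k=\Lambda^{-k}H_2(X_k),\qquad w_k=U_2^{k-K}S_0U_1^Kz.$$

Then $w_{k+1}=U_2(w_k)$ and $|w_k|\le CK^C$. Because $G_2$ commutes with $\Lambda$,

$$y_{k+1}=U_2(y_k)+\xi_k,\qquad \xi_k=\Lambda^{-k-1}\big[H_2(F_1X_k)-H_2(F_2X_k)\big].$$

Let $e_k=y_k-w_k$. From (3), (9) and (10),

$$|\xi_k^{(\alpha)}|\le Cr^{s-\gamma}e^{(\alpha-\gamma\alpha_J)k},\qquad |e_K^{(\alpha)}|\le Cr^{s-\alpha/\alpha_J}.$$

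Now use the triangular form (1) of $U_2$ and solve the recursion backward from $k=K$. Provided the slower errors are at most one,

$$\max_{k\le K}|e_k^{(\alpha)}|\le2|e_K^{(\alpha)}|+2\sum_{k<K}|\xi_k^{(\alpha)}|+CK^C\max_{k\le K}|e_k^{(<\alpha)}|.$$

The sum is at most $Cr^{s-\alpha/\alpha_J}$ if $\alpha/\alpha_J>\gamma$, and at most $CKr^{s-\gamma}$ otherwise.

Induction from the slowest block now shows that $\max_k|e_k^{(\alpha)}|$ obeys the bounds in (8). In the first case, the slower errors are smaller by a positive power of $r$, which absorbs the factor $K^C$. All the bounds tend to zero because $s>\max(\sigma,\gamma)$, so the proviso holds at each step.

At $k=0$ we obtain (8) with $S=U_2^{-K}S_0U_1^K$. Lemma 1(b) bounds its linear part and the inverse of that linear part. ∎

*Proof of Theorem 1.* Take $\gamma=0$. By Lemma 3, $\hat H_*-\hat H=O(r^s)$.

Apply Lemma 4 to $(F,\hat F)$ with the full index set. The resulting polynomial $S$ is uniformly close to $\hat H\circ H^{-1}$ on a fixed ball, so its coefficients are bounded. Back-substitution bounds those of $S^{-1}$, and thus $S\in\mathcal G_0$. This proves the first part of (6).

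Next apply Lemma 4 with a proper closed $J$. Since $S$ preserves $E_J$, every $X\in W_J\cap\Omega$ satisfies

$$\operatorname{dist}(\hat H_*(X),E_J)\le Cr^{s-q_J}.$$

The map $\hat H_*$ is open and uniformly bi-Lipschitz, so $\operatorname{dist}(X,\hat W_J)\le Cr^{s-q_J}$. Conversely, each point of $\hat W_J\cap\Omega$ is within $Cr^s$ of $\hat H^{-1}(E_J)$. Lemma 4 applied to $(\hat F,F)$ then gives the other half of $\operatorname{err}_J$.

Finally, $F$ and $\hat F$ differ by $O(\varepsilon)$, and both contract $B_\rho$, which their orbits enter within $k_0$ steps. So $\hat F^k-F^k=O(\varepsilon)$, and $\hat F^k$ is Lipschitz, both uniformly in $k$. Since $\hat H^{-1}\hat G^k\hat H=\hat F^k$, replacing $\hat H$ by $\hat H_*$ adds only $O(\varepsilon)$. This proves (7). ∎

### 5.2 Optimality

**Theorem 2.** Let $f$ satisfy (A1) and (A2). Fix an error measure, $\operatorname{err}_J$ or $\operatorname{err}_\alpha$, and let $q$ be its ratio. For every small $\varepsilon$ there is a system $\tilde f\in\mathcal F$, differing from $f$ only in its nonlinear force, such that:

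(a) trajectories of $f$ and $\tilde f$ from the same point of $\Omega'$ stay within $\varepsilon$ of each other for all $t\ge0$;

(b) no estimate has error below $c\,\varepsilon^{1-q/s}$ for both systems.

If $q=\sigma$, and the change in force is required to be small only in its derivatives of order at most $\sigma$, then (b) holds with a constant $c>0$ in place of $c\,\varepsilon^{1-q/s}$.

By (a), the complete exact records of $f$ are valid noisy records of both systems. Hence no method improves the order of (6) over $\mathcal F$, however much data it uses. The last statement shows that $s>\sigma$ is necessary for identifying all the modes uniformly.

*Proof.* Let $\beta=s$, or $\beta=\sigma$ for the last statement. Put $r=\varepsilon^{1/\beta}$ and $A=\delta r^\beta$. We fix a small $\theta$, then a small $\delta$, and then let $r\to0$.

For $\operatorname{err}_J$, let $i\notin J$ be an index attaining $q_J$. For $\operatorname{err}_\alpha$, let $J$ be the full index set and choose $i$ with $\alpha_i=\alpha$. In both cases $q=\alpha_i/\alpha_J$.

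*The perturbation.* Choose a small nonzero $z_0\in E_J$ in the block $\alpha_J$, such that the ball of radius $2|z_0|$ lies in $H(\operatorname{int}\Omega)$. Let $X(t)$ be the orbit of $H^{-1}(z_0)$. With $K$ as in Lemma 4, put $R=|X(K)|$. By Lemma 1, $R$ is comparable to $r$.

The left eigenvector $(\ell_x,\ell_v)$ of $\mu_i$ has $\ell_v\ne0$. Otherwise the eigenvalue equation would read $(0,\ell_x)=(\mu_i\ell_x,0)$, and the vector would vanish. So there is a real vector $v$, with zero displacement part, whose modal coordinate $v_i$ is nonzero.

Let $\psi$ be a smooth function with values in $[0,1]$, supported in the unit ball and equal to one on the ball of radius $1/2$. Define

$$\tilde f(X)=f(X)+A\,\psi\!\Big(\frac{X-X(K)}{\theta R}\Big)v.$$

This changes only the force $g$. The derivatives of the change up to order $\beta$ are at most $C_\theta\delta$.

In a fixed small ball, $f$ contracts distances at rate at least $\alpha_{\min}/2$. There both systems satisfy

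$$\frac{d}{dt}\log|X|\le-\alpha_{\min}/2,\qquad|\dot X|\le C|X|.\tag{11}$$

Trajectories agree until they enter this ball, and afterward differ by at most $CA\le\varepsilon$. This proves (a). It also shows that $\tilde f$ satisfies the assumptions of Section 3.1.

The two systems agree near the origin, so they have the same polynomials in Step 3, including $G$. By (5), $\tilde H=H$ at every point whose forward orbit misses the bump.

*Displacement of an orbit.* Let $\tilde X(t)$ solve the perturbed equation with $\tilde X(K+1)=X(K+1)$, and put $\Delta=\tilde X-X$. On $[K-1,K+1]$, Gronwall's inequality gives $|\Delta|\le CA\le\theta R/4$.

Let $\psi(t)$ be the value of the bump along $\tilde X$. Since $Df=Df(0)+O(r)$ on this part of the orbit,

$$\Delta_i(K-1)=-Av_i\int_{K-1}^{K+1}e^{\mu_i(K-1-t)}\psi(t)\,dt+O(rA).$$

By (11), $\psi(t)=0$ for $|t-K|>C\theta$, and $\psi(t)=1$ for $|t-K|\le c\theta$. For small $\theta$ the exponential is nearly constant on the support of $\psi(t)$. Therefore $|\Delta_i(K-1)|\ge cA$.

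Put $\tilde z=G^{-(K-1)}H(\tilde X(K-1))$ and $U=\Lambda^{-1}G$. Since $DH=I+O(|X|)$,

$$\tilde z=U^{-(K-1)}\big(U^{K-1}z_0+\zeta\big),\qquad\zeta=\Lambda^{-(K-1)}\big(\Delta(K-1)+O(rA)\big).$$

The map $U$ has linear part $I$. By Lemma 1, each block of $\tilde z-z_0$ equals the same block of $\zeta$, up to $CK^C$ times the slower blocks of $\zeta$. Thus, for every decay rate $\alpha'$,

$$|(\tilde z-z_0)^{(\alpha')}|\le CAr^{-\alpha'/\alpha_J},\qquad|(\tilde z-z_0)_i|\ge cAr^{-q}.\tag{12}$$

In particular $|\tilde z-z_0|\le C\delta$, so $Y=H^{-1}(\tilde z)$ lies well inside $\Omega$.

The $f$-orbit of $Y$ reaches $\tilde X(K-1)$ at time $K-1$. By (11), that point lies outside the forward-invariant ball of radius $(1+\theta)R$, so the orbit has not yet met the bump. The $\tilde f$-orbit of $Y$ therefore passes through $\tilde X(K-1)$ and then $X(K+1)$. The latter point lies in the ball of radius $(1-\theta)R$, where $\tilde H=H$. Hence

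$$H(Y)=\tilde z,\qquad\tilde H(Y)=z_0.\tag{13}$$

*Manifolds.* By (12) and (13), $Y\in\tilde W_J$ and $\operatorname{dist}(Y,W_J)\ge cAr^{-q}$. Suppose a set $\hat W$ has small error $\eta$ for both systems. Then $Y$ is within $\eta$ of a point of $\hat W\cap\Omega$, which is within $\eta$ of $W_J$. So $2\eta\ge cAr^{-q}$.

*Coordinates.* Here $J$ is the full set. Consider $z'$ in the fixed ball $|z'+z_0|\le\theta|z_0|$. By Lemma 1, the $f$-orbit of $H^{-1}(z')$ is within $2\theta R$ of $-X(K)$ at time $K$.

By (11), this orbit can lie in the shell $\big||X|-R\big|\le\theta R$ only for $|t-K|\le C\theta$. During that time it stays within $C\theta R$ of $-X(K)$. It therefore misses the bump, and $\tilde H=H$ at $H^{-1}(z')$.

Suppose one map is within $\eta$ of both $(S\circ H)^{(\alpha)}$ and $(\tilde S\circ\tilde H)^{(\alpha)}$ on $\Omega$, with $S,\tilde S\in\mathcal G_0$. Then the polynomial $(S-\tilde S)^{(\alpha)}$ is at most $2\eta$ on the fixed ball, so its coefficients are $O(\eta)$. Evaluating at $Y$ and using (13) gives

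$$|S^{(\alpha)}(\tilde z)-S^{(\alpha)}(z_0)|\le C\eta.$$

By (1) and (12), the left side is at least $cAr^{-q}$, because the slower blocks contribute terms of lower order.

In both cases $\eta\ge cAr^{-q}=c\delta\,\varepsilon^{1-q/\beta}$, which proves the theorem. ∎

### 5.3 Random measurement noise

Now suppose each test releases the system from a chosen state in $\Omega'$ and measures the state once, with independent Gaussian noise of covariance $\nu^2I$. Here $\nu$ is fixed and the number of tests $N$ grows.

**Theorem 3.** Fix an error measure whose ratio satisfies $q>sd/(2s+d)$. This holds whenever $q\ge n$. For any confidence level below one and all large $N$, there is a design of at most $N$ tests for which the method has error at most

$$C\,(\nu^2/N)^{(s-q)/(2s)}$$

with that confidence. Conversely, for every design, including adaptive ones, and every estimator, some system in $\mathcal F$ makes the error at least $c\,(\nu^2/N)^{(s-q)/(2s)}$ with probability at least $1/4$.

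*Proof.* Choose $\gamma$ with $sd/(2s+d)<\gamma<q$. Take a smooth dyadic partition of unity $\chi_l$, with $\chi_0$ supported in $|X|\le2r$ and $\chi_l$ supported where $|X|$ is comparable to $2^lr$.

On level $l$, use the mesh size $h_l=2^{l\gamma/s}r$. This requires at most $C2^{ld(1-\gamma/s)}$ nodes. At each node, average $\lceil\tau(l+1)\nu^2h_l^{-2s}\rceil$ tests measured at time one.

By the Gaussian tail bound, every coordinate of every average is accurate to $h_l^s$, except with probability at most

$$C\sum_l2^{ld}e^{-\tau(l+1)/2}.$$

This is as small as desired when $\tau$ is large.

On that event, Lemma 2 and the Leibniz rule show that $\sum_l\chi_lF_{h_l}$, minus its value at the origin, is admissible. Here we use $h_l\le2^lr$ and the fact that $h_l$ is comparable to $h(X)$ on the support of $\chi_l$.

The total number of tests is at most

$$C\tau\nu^2r^{-2s}\sum_l(l+1)\,2^{l(d-d\gamma/s-2\gamma)}\le C\tau\nu^2r^{-2s},$$

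where the series converges by the choice of $\gamma$. Choose $r$ so that the right side equals $N$. Since $q>\gamma$, Lemma 4 gives the error $Cr^{s-q}$ as in Theorem 1.

For the lower bound, apply Theorem 2 with $\varepsilon=c\nu/\sqrt N$. By the chain rule, the Kullback–Leibler divergence between the two laws of the data is at most $CN\varepsilon^2/\nu^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The two events of success are disjoint by Theorem 2(b), so one of them has probability at most $3/4$ under its own system. ∎

### 5.4 2-DOF Duffing oscillator

The system studied in [1], as printed there, is

$$\ddot x_1+0.03\dot x_1+2x_1-x_2+0.5x_1^3=0,\qquad\ddot x_2+0.01\dot x_1+2x_2-x_1=0.$$

Its characteristic polynomial is $\mu^4+0.03\mu^3+4\mu^2+0.07\mu+3$. The roots are approximately $-0.010\pm1.00\mathrm i$ for the in-phase mode and $-0.005\pm1.73\mathrm i$ for the out-of-phase mode. Table 2 lists the resulting exponents for a method that knows only a $C^4$ bound on the force.

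**Table 2.** Optimal exponents of $\varepsilon$ for $s=4$, using the rounded decay rates.

| Mode | Manifold | Modal coordinate |
|---|---|---|
| In-phase | $7/8$ | $1/2$ |
| Out-of-phase | $1/2$ | $3/4$ |

The slowly decaying mode has the easier coordinate but the harder manifold. This quantifies the contrast between foliations and manifolds noted by Szalai [12]. Because this force is polynomial, Theorem 1 also applies with any larger $s$, and the exponents then approach one.

Prediction is accurate to $O(\varepsilon)$, which is better than every entry of the table. A small prediction error therefore does not certify equally accurate modes.

### 5.5 Internal resonance and oscillator chains

Suppose two modes have equal damping ratios and frequencies in the ratio $1:3$. Then $\mu_2=3\mu_1$ exactly, a case excluded in [1]. Step 2 detects the resonance, and the modal dynamics take the form

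$$z_1\mapsto\lambda_1z_1,\qquad z_2\mapsto\lambda_2z_2+c_0z_1^3.$$

For $s\ge4$, the whole transformation is identified at the optimal rate $\varepsilon^{1-3/s}$. The second NNM is identified at the rate $\varepsilon^{1-1/(3s)}$. The first mode alone is not a closed set, and it need not have a $C^s$ manifold [7].

For a uniform underdamped chain of $n\ge2$ masses with fixed ends and stiffness-proportional damping,

$$\sigma=\cot^2\frac{\pi}{2n+2}\ge\frac{4(n+1)^2}{\pi^2}-1\ge n.$$

So when $s>\sigma$, Theorem 3 gives the optimal Gaussian-noise rate for the whole modal transformation.

## 6 Conclusion

We have shown that the NNMs and the invertible modal transformation of a damped system can be identified from noisy responses at an explicit rate that no method can improve. The guarantee holds at finite amplitude and at exact internal resonance, and the method uses linear algebra in place of network training.

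The analysis has limitations. The bounds are asymptotic. Their constants depend on the dimension, and they can be large when the damping is light, the detuning is small but nonzero, or $\Omega$ approaches the boundary of the basin. The full state must be measured, and the data must cover the region of interest, which is expensive in high dimension. The conservative oscillator and the cylinder wake considered in [1] fall outside (A1). The optimal Gaussian-noise rate for $q\le sd/(2s+d)$ is not determined here. Finally, we make no claim about numerical performance at a particular noise level.

## References

1. A. Rostamijavanani, S. Li, Y. Yang. Data-driven nonlinear modal identification of nonlinear dynamical systems with physics-constrained Normalizing Flows. arXiv:2501.14124.
2. S. W. Shaw, C. Pierre. Normal modes for non-linear vibratory systems. *J. Sound Vib.* 164 (1993).
3. X. Cabré, E. Fontich, R. de la Llave. The parameterization method for invariant manifolds I. *Indiana Univ. Math. J.* 52 (2003).
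4. G. Haller, S. Ponsioen. Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction. *Nonlinear Dyn.* 86 (2016).
5. S. Sternberg. Local contractions and a theorem of Poincaré. *Amer. J. Math.* 79 (1957).
6. M. D. Kvalheim, S. Revzen. Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits. arXiv:1911.11996.
7. F. Kogelbauer, R. de la Llave. Existence and regularity of stable resonant spectral submanifolds and linearization maps. arXiv:2609.18236.
8. K. Worden, P. L. Green. A machine learning approach to nonlinear modal analysis. *Mech. Syst. Signal Process.* 84 (2017).
9. L. A. Bull, P. A. Gardner, N. Dervilis, K. Worden. Normalising flows and nonlinear normal modes. *IFAC-PapersOnLine* 54(7) (2021).
10. M. Cenedese, J. Axås, B. Bäuerlein, K. Avila, G. Haller. Data-driven modeling and prediction of non-linearizable dynamics via spectral submanifolds. *Nat. Commun.* 13 (2022).
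11. A. A. Morsy, L. Richter, K. Avila, G. Haller. Modeling higher nonlinear modes from data using spectral submanifolds. arXiv:2612.05700.
12. R. Szalai. Data-driven reduced order models using invariant foliations, manifolds and autoencoders. arXiv:2206.12269.
13. R. Szalai. Machine-learning invariant foliations in forced systems for reduced order modelling. arXiv:2403.14514.
14. P. Bevanda, J. Kirmayr, S. Sosnowski, S. Hirche. Learning the Koopman eigendecomposition: a diffeomorphic approach. arXiv:2110.07786.
15. G. Haller, B. Kaszás. Data-driven linearization of dynamical systems. arXiv:2407.08177.
16. J. Lee, B. Hamzi, B. Hou, H. Owhadi, G. Santin, U. Vaidya. Kernel methods for the approximation of the eigenfunctions of the Koopman operator. arXiv:2412.16588.
17. F.-G. Bierwart, A. Mauroy. Error bounds on analytic Koopman-based Lyapunov functions. arXiv:2603.29351.
18. A. Mauroy, I. Mezić. Analytic extended dynamic mode decomposition. arXiv:2405.15945.
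19. C. Schötz. Nonparametric estimation of ordinary differential equations: snake and stubble. arXiv:2407.14989.
20. R. Szalai, D. Ehrhardt, G. Haller. Nonlinear model identification and spectral submanifolds for multi-degree-of-freedom mechanical vibrations. *Proc. R. Soc. A* 473 (2017).
21. D. L. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* 22 (1994).
22. M. Guysinsky, A. Katok. Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations. *Math. Res. Lett.* 5 (1998).
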